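# The Donoho–Tanner transition without independent entries, and sharp thresholds for support recovery from one measurement matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Donoho–Tanner phase transition for exact sparse recovery holds for every matrix with independent, centered, isotropic columns whose marginals have more than four moments and whose quadratic forms concentrate. No independence within a column, symmetry, or Gaussian behavior of marginals is assumed.

We apply this to recovering the common $k$-element support of $n$ random vectors in $\mathbb R^d$, all observed through the same Gaussian $m\times d$ matrix, with $k\gg m$. We find the exact identifiability threshold, which is $k\sim m^2/(4\log(d/m^2))$ when $m^2\ll d\le e^{o(m)}$. Below it, a polynomial-time algorithm uses the optimal order of samples. When $k\log(d/k)=o(m^2)$ or $d\le m^{2+o(1)}$, it also attains the optimal constant.

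## 1. Introduction

### 1.1 The problem and previous results

Let $\Phi\in\mathbb R^{m\times d}$ have independent $\mathcal N(0,1/m)$ entries and columns $\phi_j$. We observe $\Phi$ and
$$Y_t=\Phi X_t+W_t,\qquad X_t\sim\mathcal N(0,\operatorname{diag}\gamma),\quad W_t\sim\mathcal N(0,\sigma^2I),\qquad t=1,\dots,n,$$
where $\Phi$ and all the $X_t,W_t$ are independent. We want the support $S$ of $\gamma\ge0$, where $|S|=k$. Given $\Phi$, the observations have covariance
$$\Sigma(\gamma)=\sum_j\gamma_j\phi_j\phi_j^\top+\sigma^2I .$$

Ramesh, Murthy and Tyagi [1] studied the version with a fresh matrix for every sample. For $\gamma=\mathbf 1_S$, $\sigma=0$ and $(\log k)^2\le m<k/2$, they obtained the sample complexity $\Theta((k/m)^2\log k(d-k))$. They left open the case of one common matrix, which is the case arising in array processing and massive random access. There one must first ask how large $k$ can be, even with infinitely many samples.

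Covariance information allows $k$ to be nearly quadratic in $m$ [2]. The best previous guarantee we know for random matrices requires $k\log^2(ed/k)\le cm^2$, and is uniform over supports [3]. Chen, Sohrabi, Liu and Yu [4] characterized consistency of maximum likelihood by an identifiability condition, and observed a sharp transition numerically. The Donoho–Tanner curve was proposed for this transition in [5], and proved there for a semi-random surrogate of the true matrix.

The obstacle is a gap in the theory of compressed sensing. The transition is known for Gaussian matrices [6, 7], and Donoho and Tanner [8] conjectured that it is broadly universal. Universality was proved for independent entries [9, 10]. There are related results for independent rows [11], and for regularized regression with sign-invariant designs [12].

The vectors $\phi_j\phi_j^\top$ are independent *columns*, with dependent and asymmetric entries. For general independent columns, including log-concave ones, the known recovery bounds lose constant or logarithmic factors [13, 14].

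### 1.2 Results

We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_p$ for the $\ell_p$ norm, and $\|\cdot\|$ for the operator norm. "Whp" means with probability tending to one, and $Z$ is a standard normal variable. Throughout, $\varepsilon\in(0,1)$ is fixed. For $\chi\in\{1,2\}$ put
$$\Delta_\chi(k,d)=\min_{\tau\ge0}\Big\{k(1+\tau^2)+\chi(d-k)\,\mathbb E(Z-\tau)_+^2\Big\}.$$
These are the Gaussian thresholds for nonnegative ($\chi=1$) and signed ($\chi=2$) recovery. They increase with $k$ and lie in $[k,d]$. They have order $k\log(ed/k)$, and are asymptotic to $2k\log(d/k)$ when $d/k\to\infty$.

Call a sequence of random matrices $V\in\mathbb R^{N\times d}$, $N\to\infty$, **admissible** if the columns $v_j$ are independent and satisfy the following.

* **(A1)** $\mathbb Ev_j=0$, $\mathbb Ev_jv_j^\top=I$, and $\mathbb E|\langle v_j,u\rangle|^p\le K$ for all unit $u$, where $p>4$ and $K$ are fixed.
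* **(A2)** For every $\delta>0$,
$$\max_j\sup_{\|B\|\le1}\mathbb P\big(|v_j^\top Bv_j-\operatorname{tr}B|>\delta N\big)=o(1/N).$$

**Theorem 1 (universality).** Let $V$ be admissible with $d=O(N)$. Let $x$ be deterministic, with support $S$ of size $k\ge1$. Consider minimizing $|x'|_1$ subject to $Vx'=Vx$. For $\chi=2$ there is no further constraint. For $\chi=1$, assume $x\ge0$ and impose $x'\ge0$.

(a) If $\Delta_\chi(k,d)\le(1-\varepsilon)N$, then whp $x$ is the unique minimizer.

(b) If $\Delta_\chi(k,d)\ge(1+\varepsilon)N$, then whp $x$ is not a minimizer. For $\chi=1$, whp there is also a nonzero $h\in\ker V$ with $\sum_jh_j=0$ and $h_j>0$ for all $j\notin S$.

In particular, $N=\Delta_1(k,d)$ is the threshold for $k$ prescribed points to span a proper face of $\operatorname{conv}\{v_1,\dots,v_d\}$.

Matrices with independent standardized entries and bounded $p$th moments are admissible, by Rosenthal's inequality and [22, Lemma B.26]. So are matrices with independent isotropic log-concave columns. For these, (A1) is Borell's lemma. Condition (A2) follows from exponential concentration of $|B^{1/2}v|$ for $B\succeq0$, because the Poincaré constant is $O(\sqrt N)$ [23]. Thus random polytopes sampled from any convex body have the Gaussian threshold.

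**Theorem 2 (identifiability).** Let $m\to\infty$, $\log d=o(m)$, and $N=m(m+1)/2-1$. Let $\gamma\ge0$ be deterministic, with $k\ge1$ nonzero entries.

(a) If $\Delta_1(k,d)\le(1-\varepsilon)N$, then whp $\gamma$ is the only nonnegative vector with covariance $\Sigma(\gamma)$.

(b) If $\Delta_1(k,d)\ge(1+\varepsilon)N$, then whp some nonnegative vector with a different support has the same covariance.

For $d=O(m^2)$, the same holds for complex Gaussian $\Phi$, with $N=m^2-1$.

This proves the curve of [5] for the true model. When $d/m^2\to\infty$, the threshold is $k\sim m^2/(4\log(d/m^2))$, with one logarithm rather than two.

**Theorem 3 (sample complexity).** Let $\gamma=\mathbf 1_S$, $k/m\to\infty$, $k\le d/2$ and $\log d=o(m)$. Let $\sigma\ge0$ be arbitrary. With $N=m(m+1)/2-1$, put
$$\beta=\frac km+\sigma^2,\qquad n_*=4\beta^2\Big(\sqrt{\log k}+\sqrt{\log(d-k)}\Big)^2,\qquad L=\log\Big(e+\frac dN\Big).$$

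(a) If $n\le(1-\varepsilon)n_*$ and $S$ is uniformly random, every estimator recovers $S$ with probability $o(1)$.

(b) Suppose $\Delta_1(k,d)/N\to\alpha<1$, and $d/N$ has a limit in $[0,\infty]$. Then a polynomial-time estimator recovers each fixed $S$ whp, provided
$$n\ge\max\{(1+\varepsilon)n_*,\ C_0\beta^2L\}.$$
The constant $C_0$ depends only on $\varepsilon$ and the two limits, and $C_0=0$ if $\alpha=0$.

Below the identifiability curve, one matrix therefore achieves the order $\beta^2\log d$ obtained in [1] with fresh matrices. If also $k\log(d/k)=o(m^2)$ or $d\le m^{2+o(1)}$, the sample complexity is $(1+o(1))n_*$.

All three theorems concern a fixed or random support, as in [1]. We do not determine the leading constant in the remaining part of Theorem 3(b).

### 1.3 Method

Universality theorems for empirical risk minimization usually assume that the relevant projections of a data vector are nearly Gaussian [15]. Our columns can have many non-Gaussian projections. We show instead that the fluctuations of the optimizer form a martingale, whose projected quadratic variation is a quadratic form controlled by (A2). Convexity then forces the mean of the optimizer to vanish.

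The leave-one-out expansion follows El Karoui [16]. Gaussian fluctuations of such optimizers were recently proved under a dimension-free Poincaré inequality [17], which fails for rank-one columns. Passing from approximate to exact feasibility is also central to the recent solutions of the ellipsoid fitting conjecture [18], which concern points with independent coordinates. Lemmas 4 and 5 make that passage using only admissibility.

## 2. Two geometric lemmas

Constants $c,C$ may change from line to line. Write $X_J$ for a column submatrix, and let $\operatorname{RIC}_s(X)=\max_{|J|\le s}\|X_J^\top X_J-I\|$.

We use two published estimates. Let $X\in\mathbb R^{r\times d}$ have independent columns, with $r\to\infty$. Suppose that whp $\max_j\big||X_j|^2/r-1\big|<\theta_r$, where $\theta_r\to0$.

* **(R1)** [14, Section 3]. If $d=O(r)$ and the marginals have bounded $p$th moments for some $p>4$, then for each $\delta>0$ there is $c>0$ such that whp $\operatorname{RIC}_{cr}(X/\sqrt r)\le\delta$.
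* **(R2)** [13, Theorem 3.3]. If the marginals have bounded subexponential norms, $s\to\infty$ and $s\le\min(r,d)$, then whp
$$\operatorname{RIC}_s(X/\sqrt r)\le C\sqrt{s/r}\,\log\big(ed\sqrt r/s^{3/2}\big)+\theta_r .$$

When $d$ is too small for an application, we append independent columns.

**Lemma 4.** Let $V$ be admissible, $d=O(N)$, and let $S$ be fixed with $|S|\le(1-\varepsilon)N$. Whp $\|V\|\le C\sqrt N$, the least singular value of $V_S$ is at least $c\sqrt N$, and, with $s=N$,
$$|h|\le C_1\Big(\frac{|Vh|}{\sqrt N}+\frac{|h_{S^c}|_1}{\sqrt s}\Big)\qquad\text{for all }h\in\mathbb R^d.\tag{1}$$

*Proof.* Apply (R1) to $V$ and split the columns into boundedly many blocks. This bounds $\|V\|$.

Let $P$ be an orthogonal projection of rank $\lceil\varepsilon N\rceil$ that is independent of some of the columns. Then (R1) applies conditionally to the images of those columns. The norm condition follows from (A2) and a union bound.

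Partition $S$ into boundedly many blocks $J$ of size at most $cN$. For each block, choose such a $P$ that depends only on $V_{S\setminus J}$ and annihilates it. Then
$$|V_Sh_S|\ge|PV_Jh_J|\ge c\sqrt N|h_J|.$$
Summing squares over the blocks bounds the least singular value.

Now choose $P$ annihilating $V_S$. Split $h_{S^c}$ into blocks $h^0,h^1,\dots$ of size $\lfloor cs\rfloor$, in decreasing order of magnitude. Then $\sum_{i\ge1}|h^i|\le C|h_{S^c}|_1/\sqrt s$. Since $PVh=\sum_iPVh^i$, restricted isometry and the bound for $V_S$ give
$$|h^0|\le \frac{C|Vh|}{\sqrt N}+C\sum_{i\ge1}|h^i|,\qquad |h_S|\le\frac{C|Vh|}{\sqrt N}+C\sum_{i\ge0}|h^i|.$$
These imply (1). ∎

**Lemma 5.** Let $V$ be admissible with $(1+\varepsilon)N\le d=O(N)$. Whp $|V^\top q|_1\ge cN|q|$ for all $q$. Equivalently, every $z\in\mathbb R^N$ equals $Vh$ for some $h$ with $|h|_\infty\le |z|/(cN)$.

*Proof.* Put $t=\lfloor\theta N\rfloor$ for a small constant $\theta$. Take disjoint index sets $J_1,J_2$ of sizes $N-t$ and $\lfloor\varepsilon N\rfloor$. Condition on $V_{J_1}$, whose least singular value is whp at least $c_\theta\sqrt N$. For $T\subset J_1$ of size $t$, the orthogonal complement $E_T$ of the columns in $J_1\setminus T$ has dimension $2t$.

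We use the small-ball method [21]. By (A1) and Paley–Zygmund, $\mathbb E\min(1,|\langle v_j,u\rangle|)\ge c_0$ for unit $u$. Consider the sum of these truncated variables over $j\in J_2$. By symmetrization and contraction, its largest deviation from its mean, over unit $u\in E_T$, has expectation at most $4\sqrt{2t|J_2|}$.

For small $\theta$, bounded differences therefore gives
$$\sum_{j\in J_2}|\langle v_j,u\rangle|\ge \tfrac12c_0|J_2||u|\qquad\text{for all }u\in E_T,$$
except with probability $e^{-c_0^2|J_2|/8}$. Decreasing $\theta$ allows a union bound over all $T$.

Given $q$, let $T$ index the $t$ largest values of $|\langle v_j,q\rangle|$ in $J_1$. Write $q=u+w$ with $u\in E_T$ and $w\perp E_T$. Then
$$c_\theta\sqrt N|w|\le|V_{J_1\setminus T}^\top q|\le|V^\top q|_1/\sqrt t,\qquad cN|u|\le|V^\top q|_1+\sqrt d\,\|V\||w|.$$
These prove the first assertion. The second follows by comparing the support functions of $V[-1,1]^d$ and a Euclidean ball. ∎

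## 3. Universality of optimal values

Fix $\lambda>0$, and let $\ell_j:\mathbb R\to\mathbb R$ be deterministic convex functions with uniformly bounded Lipschitz constants. Define
$$\mathcal L(q)=\frac{\lambda N}2|q|^2+\sum_j\ell_j(\langle v_j,q\rangle),\qquad F(V)=\min_q\mathcal L(q).$$
Let $G$ be an $N\times d$ standard Gaussian matrix.

**Proposition 6.** If $V$ is admissible and $d=O(N)$, then $F(V)$ and $F(G)$ are within $o_{\mathbb P}(N)$ of the same deterministic sequence.

*Proof.* We first smooth the losses. Normalize $\ell_j(0)=0$. When $\|V\|\le C\sqrt N$, stationarity shows that the minimizer for any such losses satisfies $|V^\top q|^2\le CN$. Since
$$0\le\max(\ell_j(z),-T)-\ell_j(z)\le Cz^2/T,$$
truncating at $-T$ changes the value by $O(N/T)$. Convolving with a Gaussian density of standard deviation $1/T$ also changes it by $O(N/T)$.

After adding constants, we may therefore assume that $\ell_j\ge0$, and that $\ell_j(0)$ and the first three derivatives are uniformly bounded. All minimizers below then lie in a fixed ball.

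All estimates will be uniform in $j$. They are also uniform over the hybrids obtained by replacing some columns of $V$ with Gaussian ones, because any sequence of hybrids is admissible.

**Step 1: removing a column.** Let $\hat q$ minimize $\mathcal L$. Let $q_j$, $F_j$ and $H_j\succeq\lambda NI$ be the minimizer, the minimum and the Hessian at the minimizer when term $j$ is omitted. They are independent of $v_j$. Put
$$w_j=\langle v_j,q_j\rangle,\qquad \kappa_j=v_j^\top H_j^{-1}v_j,\qquad t_j=\operatorname{tr}H_j^{-1}\in[0,1/\lambda].$$
By (A2), $\kappa_j-t_j=o_{\mathbb P}(1)$.

Let $M_j(w,t)=\min_z\{\ell_j(z)+(w-z)^2/(2t)\}$, with $M_j(w,0)=\ell_j(w)$. Its $w$-derivative $M_j'$ satisfies
$$M_j'=\ell_j'(w-tM_j'),\qquad M_j=\ell_j(w-tM_j')+t(M_j')^2/2 .$$
Thus $M_j'$ is bounded and nondecreasing in $w$. Both $M_j$ and $M_j'$ are Lipschitz in $(w,t)$ and have bounded second $w$-derivatives.

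Define $\delta_j=-M_j'(w_j,\kappa_j)H_j^{-1}v_j$. For every vector $u$ determined by the other columns,
$$\mathbb E_{v_j}\langle u,\delta_j\rangle^2\le C|u|^2/N^2.\tag{2}$$
The fourth-moment bound similarly gives $\mathbb E\sum_{i\ne j}\langle v_i,\delta_j\rangle^4\le C/N$.

In the Taylor expansion of $\nabla\mathcal L(q_j+\delta_j)$, the term $H_j\delta_j$ cancels the gradient of the $j$th loss. Hence
$$\nabla\mathcal L(q_j+\delta_j)=\sum_{i\ne j}r_iv_i,\qquad |r_i|\le C\langle v_i,\delta_j\rangle^2 .$$
This vector has norm $O_{\mathbb P}(1)$. By strong convexity, $R_j=\hat q-q_j-\delta_j$ has norm $O_{\mathbb P}(1/N)$.

Deterministically, $|\hat q-q_j|+|\delta_j|\le C|v_j|/N$. Since $|v_j|^2/N$ is uniformly integrable,
$$\mathbb E|R_j|^2=o(1/N).\tag{3}$$
Expanding the objective itself leaves the cubic error $O(\sum_{i\ne j}|\langle v_i,\delta_j\rangle|^3)=o_{\mathbb P}(1)$. We obtain
$$F-F_j=M_j(w_j,t_j)+o_{\mathbb P}(1),\qquad \ell_j'(\langle v_j,\hat q\rangle)=M_j'(w_j,t_j)+o_{\mathbb P}(1).\tag{4}$$

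Both errors tend to zero in $L^2$. Indeed, $0\le F-F_j\le\ell_j(w_j)\le C(1+|w_j|)$, and $w_j$ has bounded fourth moment. The same bound and the Efron–Stein inequality give $\operatorname{Var}F=O(N)$.

**Step 2: smooth functions of $\hat q$ concentrate.** Suppose $\Psi$ has bounded gradient and Hessian on the ball containing the minimizers. Then
$$\Psi(\hat q)-\Psi(q_j)=\langle\nabla\Psi(q_j),\delta_j\rangle+O\big(|R_j|+|v_j|^2/N^2\big).$$
By (2) and (3), this has second moment $o(1/N)$. Efron–Stein gives $\operatorname{Var}\Psi(\hat q)=o(1)$.

**Step 3: Gaussian fluctuations.** Put $\mu=\mathbb E\hat q$ and $\rho^2=\mathbb E|\hat q-\mu|^2$. Let $\mathbb E_j$ denote expectation given $v_1,\dots,v_j$, and set
$$D_j=(\mathbb E_j-\mathbb E_{j-1})\delta_j,\qquad\Gamma=\sum_jD_jD_j^\top .$$
Since $(\mathbb E_j-\mathbb E_{j-1})q_j=0$, martingale orthogonality and (3) give
$$\hat q-\mu=\sum_jD_j+R,\qquad\mathbb E|R|^2=o(1).$$

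We have $\mathbb E|D_j|^4\le C/N^2$. By (2), also $\mathbb E_{j-1}D_jD_j^\top\preceq CN^{-2}I$. Consequently
$$\mathbb E|\Gamma|^2=\sum_{i,j}\mathbb E\langle D_i,D_j\rangle^2\le\frac CN,\qquad \mathbb E\Big(\sum_j\Big\langle\sum_{i<j}D_i,D_j\Big\rangle\Big)^2\le\frac CN .$$
The second bound, together with Step 2 for $|q-\mu|^2$, gives $\operatorname{tr}\Gamma=\rho^2+o_{\mathbb P}(1)$.

Let $v$ be an independent copy of any column. Split the spectrum of $\Gamma$ at $A/N$, where $A$ is a large constant. Condition (A2) applies to the lower part. The upper part $\Gamma'$ satisfies
$$\mathbb Ev^\top\Gamma'v=\mathbb E\operatorname{tr}\Gamma'\le(N/A)\,\mathbb E|\Gamma|^2\le C/A.$$
Letting $A\to\infty$ gives the first of the following estimates, and (A1) gives the other two:
$$\sum_j\langle v,D_j\rangle^2=\rho^2+o_{\mathbb P}(1),\qquad\sum_j\mathbb E\langle v,D_j\rangle^4=o(1),\qquad \mathbb E\langle v,R\rangle^2=o(1).$$

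By Markov's inequality, these estimates hold conditionally on $v$, outside a set of probability $o(1)$. The first two are the quadratic-variation and Lyapunov conditions of the martingale central limit theorem [19, Theorem 3.2].

Thus the conditional law of $\langle v,\hat q-\mu\rangle$ given $v$ approaches $\mathcal N(0,\rho^2)$. Since second moments are bounded on average, the expected Wasserstein-1 distance between these laws tends to zero.

Put $\xi_j=\langle v_j,\mu\rangle$. We claim that, with $Z$ independent of $V$,
$$\begin{aligned}\mathbb EM_j(w_j,t_j)&=\mathbb EM_j(\xi_j+\rho Z,t_j)+o(1),\\ \mathbb E\,\xi_jM_j'(w_j,t_j)&=\mathbb E\,\xi_jM_j'(\xi_j+\rho Z,t_j)+o(1).\end{aligned}\tag{5}$$
To see this, take $v$ distributed as $v_j$ and fix $t$. Let $\Psi_t(q)$ be either
$$\mathbb E_vM_j(\langle v,q\rangle,t)\qquad\text{or}\qquad\mathbb E_v\langle v,\mu\rangle M_j'(\langle v,q\rangle,t).$$
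By (A1), both functions have bounded gradient and Hessian. The central limit theorem identifies $\mathbb E\Psi_t(\hat q)$. Step 2 shows that $\Psi_t(\hat q)$, and hence $\Psi_t(q_j)$, is within $o(1)$ of this number in $L^2$.

Lipschitz continuity makes the approximation uniform in $t\in[0,1/\lambda]$. Substituting $t=t_j$, which is independent of $v_j$, proves (5).

**Step 4: the mean vanishes.** Stationarity gives $\lambda N\hat q=-\sum_j\ell_j'(\langle v_j,\hat q\rangle)v_j$. Take the inner product with $\mu$ and then expectations. By (4) and (5),
$$\lambda|\mu|^2=-\frac1N\sum_j\mathbb E\,\xi_jM_j'(\xi_j+\rho Z,t_j)+o(1).$$
The variable $\xi_j$ is centered and independent of $(Z,t_j)$. Each expectation therefore equals
$$\mathbb E\,\xi_j\big[M_j'(\xi_j+\rho Z,t_j)-M_j'(\rho Z,t_j)\big],$$
which is nonnegative by monotonicity. Hence $|\mu|\to0$ and $|q_j|=\rho+o_{\mathbb P}(1)$.

**Step 5: replacement.** Equations (4) and (5) now give
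$$\mathbb EF=\mathbb EF_j+\mathbb EM_j(|q_j|Z,t_j)+o(1).$$
The two main terms do not depend on the law of $v_j$. Replacing the columns one at a time gives $\mathbb EF(V)-\mathbb EF(G)=o(N)$. The variance bound completes the proof. ∎

## 4. Proof of Theorem 1

Changing the signs of columns preserves admissibility, so assume $x\ge0$. Put
$$f(h)=\sum_{j\in S}h_j+\sum_{j\notin S}|h_j|=:\sum_jf_j(h_j).$$
Then $|x+h|_1\ge|x|_1+f(h)$, with equality for small $h$. For $\chi=1$, feasible directions also satisfy $h_{S^c}\ge0$.

We use two forms of Gordon's inequality [20]. Let $g\in\mathbb R^d$ and $g'\in\mathbb R^N$ be independent standard Gaussian vectors. For a compact set $B$ of unit vectors,
$$\mathbb E\min_{h\in B}|Gh|\ge\mathbb E|g'|-\mathbb E\max_{h\in B}\langle g,h\rangle .\tag{6}$$
For a compact convex set $B$, the comparison applied to $\min_{|u|=1}\max_{h\in B}\langle u,Gh\rangle$ gives
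$$\mathbb P(0\notin GB)\le2\,\mathbb P\Big(\max_{h\in B}\{\langle g,h\rangle-|g'||h|\}\le0\Big).\tag{7}$$

### Below the threshold

Take $\eta=\varepsilon/4$ and $\mathcal Y=\prod_jI_j$, where $I_j=\{1\}$ on $S$. Off $S$, let $I_j=(-\infty,1-\eta]$ for $\chi=1$, and $I_j=[-1+\eta,1-\eta]$ for $\chi=2$.

We claim that whp there is $q$ with
$$|q|\le C,\qquad V^\top q=y+e,\qquad y\in\mathcal Y,\qquad|e|=o(\sqrt N).\tag{8}$$

First consider $G$. Let $\mathcal C=\{h:\langle y,h\rangle\le0\text{ for all }y\in\mathcal Y\}$. For unit $h\in\mathcal C$ and $\tau>0$, we have $\langle g,h\rangle\le\operatorname{dist}(g,\tau\mathcal Y)$. Moreover,
$$\inf_{\tau>0}\mathbb E\operatorname{dist}(g,\tau\mathcal Y)^2\le\Delta_\chi/(1-\eta)^2\le(1-c)N .$$
By (6) and Gaussian concentration, whp $|Gh|\ge c\sqrt N|h|$ on $\mathcal C$. For a large constant $R$, the minimax theorem then gives
$$\min_{|q|\le R}\ \max_{h\in\mathcal C,\,|h|\le1}\langle G^\top q-\mathbf 1_S,h\rangle=0 .$$
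Thus $G^\top q-\mathbf 1_S$ lies in the closed cone generated by $\mathcal Y$ for some $|q|\le R$. It follows that $G^\top q\in\tau\mathcal Y$ for some $\tau\ge1$. Rescaling gives $G^\top q\in\mathcal Y$ with $|q|\le R$.

Apply Proposition 6 with $\ell_j=\operatorname{dist}(\cdot,I_j)$. For each fixed $\lambda$, the event $\mathcal E=\{F(V)\le\lambda R^2N\}$ holds whp. On this event, $\hat q$ and every $q_j$ have norm at most $2R$. The errors $r_j=\ell_j(\langle v_j,\hat q\rangle)$ have sum at most $\lambda R^2N$.

Comparing the objectives with and without term $j$ gives
$$r_j\le\ell_j(\langle v_j,q_j\rangle)\le1+|\langle v_j,q_j\rangle|.$$
Hence $\mathbb E\,\mathbf 1_{\mathcal E}\sum_jr_j^4\le CN$, with $C$ independent of $\lambda$. Hölder's inequality gives $\mathbb E\,\mathbf 1_{\mathcal E}\sum_jr_j^2\le C\lambda^{2/3}N$. Letting $\lambda\to0$ sufficiently slowly proves (8).

Now let $h\in\ker V$ be a feasible direction with $f(h)\le0$. Then
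$$\eta|h_{S^c}|_1\le f(h)-\langle y,h\rangle\le\langle e,h\rangle\le o(\sqrt N)|h|.\tag{9}$$
By (1), $h=0$. This proves (a).

### Above the threshold

Here $d\ge(1+\varepsilon)N$ and $k\ge cN$. The minimizing $\tau$ in $\Delta_\chi$ is bounded and satisfies $k\tau=\chi(d-k)\mathbb E(Z-\tau)_+$.

Define $h^\circ_j=g_j-\tau$ on $S$. Off $S$, put $h^\circ_j=(g_j-\tau)_+$ for $\chi=1$, and $h_j^\circ=\operatorname{sign}(g_j)(|g_j|-\tau)_+$ for $\chi=2$. The law of large numbers gives
$$f(h^\circ)=o_{\mathbb P}(N),\qquad|h^\circ|^2=\Delta_\chi+o_{\mathbb P}(N).$$
Since $\langle g,h^\circ\rangle=|h^\circ|^2+\tau f(h^\circ)$, whp $\langle g,h^\circ\rangle-|g'||h^\circ|\ge cN$.

This inequality survives three modifications, with a smaller $c$. First subtract a small constant from the coordinates in $S$. Then truncate all coordinates at a large constant $T$. Finally, for $\chi=1$, raise the coordinates off $S$ to at least a sufficiently small constant $\eta'>0$.

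The resulting vector satisfies $f\le-aN$ for a constant $a>0$. It lies in the box $B=\prod_jB_j$, where $B_j=[-T,T]$, except that $B_j=[\eta',T]$ off $S$ when $\chi=1$. By (7), whp $\ker G$ meets $B\cap\{f\le-aN\}$.

Apply Proposition 6 with $\ell_j(z)=\max_{u\in B_j}\{uz-f_j(u)\}$. Convex duality gives
$$F(V)=-\min_{h\in B}\Big\{\frac{|Vh|^2}{2\lambda N}+f(h)\Big\}.$$
Whp $F(G)\ge aN$, and therefore whp $F(V)\ge aN/2$. So some $h\in B$ satisfies
$$f(h)\le-aN/2,\qquad |Vh|^2\le2\lambda NTd.$$

Lemma 5 moves $h$ into $\ker V$ by a change of at most $C\sqrt\lambda$ in each coordinate. For small $\lambda$, the corrected vector still has $f<0$, and is still positive off $S$ when $\chi=1$. Thus $x$ is not a minimizer.

For $\chi=1$, the function $f(h)=\sum_jh_j$ is linear on $B$. Repeat the argument with $-f$, adding the small constant on $S$ instead of subtracting it. This gives a kernel vector that is positive off $S$ and has positive sum. A convex combination of the two vectors has sum zero, and is nonzero if $k<d$. If $k=d$, the last assertion of (b) follows by counting dimensions. ∎

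## 5. Proof of Theorem 2

### 5.1 Rank-one columns

Let $u_j=\phi_j/|\phi_j|$ and $a_j=\sqrt m\,\phi_j$. Identify the traceless symmetric matrices with $\mathbb R^N$, and put
$$U_j=\frac{u_ju_j^\top-I/m}{\sqrt{1-1/m}},\qquad v_j=\sqrt N\,U_j.$$
Let $U$ and $V$ have these columns. Note that $|U_j|=1$.

For traceless $Q$ we have $\mathbb E(u_j^\top Qu_j)^2=2|Q|^2/(m(m+2))$, so $v_j$ is centered and isotropic. Also $\mathbb E[a_j^\top Qa_j\mid u_j]=m\,u_j^\top Qu_j$. Jensen's inequality and the Gaussian moment generating function give
$$\log\mathbb Ee^{\langle v_j,Q\rangle}\le\frac{(1+2/m)|Q|^2}{2(1-2\|Q\|)}\qquad(\|Q\|<1/2).\tag{10}$$
In particular, the marginals are subexponential.

For $\|B\|\le1$, the function $u_j\mapsto v_j^\top Bv_j$ is $CN$-Lipschitz. Concentration on the sphere gives
$$\mathbb P\big(|v_j^\top Bv_j-\operatorname{tr}B|>\delta N\big)\le2e^{-c\delta^2m}.\tag{11}$$
Thus $V$ is admissible. The same verification works for traceless Hermitian matrices, using $\mathbb E(u^*Qu)^2=|Q|^2/(m(m+1))$.

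With $h_j=(\gamma_j'-\gamma_j)|\phi_j|^2$, the equation $\Sigma(\gamma')=\Sigma(\gamma)$ says that $Vh=0$ and $\sum_jh_j=0$. Identifiability therefore fails exactly when
$$Vh=0,\qquad\sum_jh_j=0,\qquad h_{S^c}\ge0\tag{12}$$
has a nonzero solution. Such a solution has a negative coordinate in $S$. Moving along it until a coordinate of $\gamma$ vanishes changes the support.

Theorem 1 now proves Theorem 2 for $d=O(N)$. By passing to subsequences, it remains to treat $d/N\to\infty$.

From now on,
$$L=\log(e+d/N),\qquad s=N/L^2.$$
We have $s\to\infty$, because $\log d=o(m)$. By (R2), for every $\delta>0$ there is $c>0$ such that whp
$$\operatorname{RIC}_{cs}(U)\le\delta .\tag{13}$$
By (11), the corresponding bound also holds for the projected columns used in Lemma 4. We will repeatedly use that whp $\max_j\big||\phi_j|^2-1\big|=o(1)$.

### 5.2 A certificate

Define $\mathcal Y$ as in Section 4 with $\chi=1$, allowing $\eta$ to be a smaller constant.

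**Lemma 7.** Suppose $\log d=o(m)$, $\Delta_1(k,d)/N\to\alpha\in(0,1)$, and $d/N$ has a finite or infinite limit. Then whp (1) holds with $s=N/L^2$, we have $\|U_S\|\le C$, and there are $q\in\mathbb R^N$, $y\in\mathcal Y$ and $w\in[0,2]^S$ with
$$|U^\top q-y|=o(\sqrt s),\qquad|q-U_Sw|\le C\sqrt s .$$

*Proof.* If the limit is finite, use Lemma 4, multiply the vector in (8) by $\sqrt N$, and take $w=0$.

Otherwise $\log(d/k)\sim L$ and $k\sim\alpha N/(2L)$. In particular, $m\ll k\ll m^2$. Put $\Theta=I-U_S^\top U_S$. By (R2), whp
$$\|\Theta\|\le C(\log L)/\sqrt L.$$
Together with (13) and its projected version, the last paragraph of the proof of Lemma 4 now gives (1).

Set $z=\Theta\mathbf 1$ and $q=U_S(\mathbf 1+z)$. Then
$$U_S^\top q=\mathbf 1-\Theta^2\mathbf 1,\qquad|\Theta^2\mathbf 1|^2\le k\|\Theta\|^4=o(s),\qquad|q|^2=(1+o(1))k .$$
Given $U_i$, the variable $z_i=-\sum_{j\in S\setminus\{i\}}\langle U_i,U_j\rangle$ is a sum of independent centered terms. Hence $\mathbb Ez_i^4\le C(k/N)^2$.

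Let $w$ be $\mathbf 1+z$ truncated to $[0,2]$. Then
$$|q-U_Sw|^2\le C|z|_4^4=O_{\mathbb P}(k^3/N^2)=o_{\mathbb P}(s).$$

Next we show that, as an $m\times m$ matrix, $q$ satisfies
$$\|q\|=o_{\mathbb P}(k/m).\tag{14}$$
Since $k\gg m$, the standard Wishart bound gives $\|\sum_{j\in S}(mu_ju_j^\top-I)\|=o_{\mathbb P}(k)$. Chevet's inequality gives
$$\mathbb E\sup_{|u|=1}\big|(\langle a_j,u\rangle)_{j\in S}\big|_{8/3}\le\sqrt m+Ck^{3/8}.$$
Using Hölder's inequality and $|z|_4=O_{\mathbb P}(k^{3/4}/m)$, we get
$$\Big\|\sum_{j\in S}z_j(mu_ju_j^\top-I)\Big\|=O_{\mathbb P}\big(|z|_4(k^{3/4}+m)\big)=o_{\mathbb P}(k).$$
This proves (14).

Condition on the columns in $S$. For $j\notin S$, apply (10) to $\theta q/\sqrt N$, where $\theta=(1-\eta)N/k$. This matrix has operator norm $o(1)$ by (14). Since $t_+^2\le e^{\theta t}$,
$$\mathbb E\big(\langle U_j,q\rangle-1+\eta\big)_+^2\le\exp\Big(-(1-o(1))\frac{(1-\eta)^2N}{2k}\Big)\le e^{-(1+\eta)L}$$
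for small $\eta$, because $\alpha<1$. The sum over $j\notin S$ is at most $Ne^{-\eta L}=o(s)$. Markov's inequality finishes the proof. ∎

To prove Theorem 2(a) when $d/N\to\infty$, enlarge $S$ to size $\lfloor(1-\varepsilon/2)N/(2L)\rfloor$. This only enlarges the solution set of (12). Lemma 7 and the argument in (9), with $\sqrt s$ in place of $\sqrt N$, show that this set is $\{0\}$.

### 5.3 Non-identifiability when $d/N\to\infty$

We may shrink $S$ to size $k=\lfloor(1+\varepsilon/2)N/(2L)\rfloor$. Put $A=k^{-1}\sum_{j\in S}a_ja_j^\top$. We show that whp $A$ lies in the cone generated by the matrices $a_ja_j^\top$ with $j\notin S$. This gives a nonzero solution of (12).

Whp $\|A-I\|=o(1)$. The variable $|A-I|^2$ has mean $m(m+1)/k$. Its variance is $O(m^2/k^2)$, by the Gaussian Poincaré inequality. Thus whp $|A-I|^2\sim m^2/k$. Condition on such an $A$.

Let $\Lambda$ be the log-likelihood ratio of $\mathcal N(0,A)$ to $\mathcal N(0,I)$. Under $\mathcal N(0,A)$, for some constant $\eta>0$,
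$$\mathbb E\Lambda=(1+o(1))\frac{|A-I|^2}{4}\le(1-2\eta)L,\qquad\operatorname{Var}\Lambda=\frac{|A-I|^2}2=O(L).$$
So $\Lambda\le(1-\eta)L$ with probability $1-o(1)$ under this law.

Let $Q$ be symmetric with $\langle Q,A\rangle>0$. Under $a\sim\mathcal N(0,A)$, the form $a^\top Qa$ has positive mean, and its centered fourth moment is at most $15$ times its squared variance. It is therefore positive with probability at least an absolute constant. Changing measure gives, uniformly in $Q$,
$$\mathbb P_{a\sim\mathcal N(0,I)}(a^\top Qa>0)\ge p_0:=c\,e^{-(1-\eta)L}.$$

The sets $\{a:a^\top Qa>0\}$ form a class of VC dimension at most $N+1$. By the $\epsilon$-net theorem [24], an independent sample of size much larger than $(N/p_0)\log(1/p_0)$ whp meets every such set of measure at least $p_0$. The $d-k\ge cNe^L$ remaining columns form such a sample.

Hence no $Q$ has both $\langle Q,A\rangle>0$ and $a_j^\top Qa_j\le0$ for all $j\notin S$. Farkas' lemma puts $A$ in the required cone. ∎

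## 6. Proof of Theorem 3

Write $\Sigma=\Sigma(\mathbf 1_S)$ and $\hat\Sigma=n^{-1}\sum_tY_tY_t^\top$. Whp $\|\Sigma/\beta-I\|=o(1)$. Also $n_*\gg\log d$, since $\beta\to\infty$.

We use the standard Gaussian quadratic-form bound. If $\Xi$ is the sample covariance of $n$ standard Gaussian vectors minus $I$, and $B$ is symmetric, then
$$\mathbb P\big(\langle B,\Xi\rangle>2|B|\sqrt{t/n}+2\|B\|t/n\big)\le e^{-t}.\tag{15}$$

### 6.1 Achievability

Let $\hat b$ be the traceless part of $\hat\Sigma$, divided by $\sqrt{1-1/m}$. For $T\subset[d]$, define $x^T_j=|\phi_j|^2\mathbf 1_T(j)$, and put $x=x^S$. Then $\mathbb E[\hat b\mid\Phi]=Ux$. Set $\zeta=U^\top(\hat b-Ux)$.

After whitening, each $\zeta_j$ has the form in (15) with $|B|\le(1+o(1))\beta$. Put
$$r=(1+\varepsilon)^{-1/2},\qquad\theta=\frac{\sqrt{\log(d-k)}}{\sqrt{\log k}+\sqrt{\log(d-k)}} .$$
For $n\ge(1+\varepsilon)n_*$, union bounds give whp
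$$\max_{j\notin S}\zeta_j\le r\theta+o(1),\qquad\min_{j\in S}\zeta_j\ge-r(1-\theta)-o(1).$$
With $\kappa=(1-r)/4$ and $\vartheta=r\theta+2\kappa$, it follows that
$$x_j+\zeta_j>\vartheta+\kappa\quad(j\in S),\qquad x_j+\zeta_j<\vartheta-\kappa\quad(j\notin S).\tag{16}$$

**Removing a small set of errors.** Iterate the map
$$T\longmapsto T^+=\big\{j:\ x^T_j+\langle U_j,\hat b-Ux^T\rangle>\vartheta\big\}.$$
The statistic here equals $x_j+\zeta_j+[(U^\top U-I)(x-x^T)]_j$. By (16), its last term has magnitude at least $\kappa$ at every error of $T^+$.

By (13), choose $s_0=\lfloor cs\rfloor$ so that whp $\operatorname{RIC}_{2s_0}(U)\le\kappa/4$. Suppose $|T\triangle S|\le s_0$. Any set $J\subset T^+\triangle S$ of size at most $s_0$ satisfies
$$\kappa^2|J|\le(\kappa/4)^2|x-x^T|^2\le\kappa^2|T\triangle S|/8 .$$
Hence $|T^+\triangle S|\le|T\triangle S|/8$, and $O(\log d)$ iterations recover $S$. It remains to find a starting set with at most $s_0$ errors.

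**Starting when $\alpha=0$.** Apply the map once to $T=\varnothing$. An error at $j$ requires
$$\Big|\sum_{i\in S\setminus\{j\}}x_i\langle U_i,U_j\rangle\Big|\ge\kappa.$$
Condition on $u_j$ and on all column norms, which are independent of the directions. Apply (10) and a Chernoff bound with parameter $cN/k=o(\sqrt N)$. The displayed event has probability at most $2e^{-c'N/k}$.

Since $\alpha=0$ implies $N/k\gg L$, the expected number of such indices is at most $2Ne^{L-c'N/k}=o(s)$.

**Starting when $\alpha>0$.** For a small constant $\lambda$, solve the convex program
$$\hat x\in\arg\min_{x'\ge0}\Big\{\tfrac12|Ux'-\hat b|^2+\lambda\sum_jx'_j\Big\},$$
and take $T=\{j:\hat x_j>1/2\}$.

Let $q,y,w$ be as in Lemma 7, with $w$ extended by zero off $S$. For $\lambda\le1/10$, the vector $x^\circ=x-\lambda w$ is at least $3/4$ on $S$ and zero elsewhere. Put $h=\hat x-x^\circ$. First-order optimality gives
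$$|Uh|^2\le\lambda\langle Uw-q,Uh\rangle+\lambda\langle U^\top q-\mathbf 1,h\rangle+\langle\zeta,h\rangle .$$
Since $h_{S^c}\ge0$, this implies
$$|Uh|^2+\frac{\lambda\eta}2|h_{S^c}|_1\le C\lambda\sqrt s\,|Uh|+E|h|,\tag{17}$$
where
$$E=\lambda|U^\top q-y|+|\zeta_S|+\big|(\zeta_{S^c}-\lambda\eta/2)_+\big| .$$

We bound the three terms of $E$. The first is $o(\sqrt s)$.

For the second, condition on $\Phi$. The vector $\zeta_S$ is the mean of $n$ independent centered vectors, each with covariance at most $C\beta^2I$ and fourth norm moment at most $Ck^2\beta^4$. Therefore
$$\mathbb E|\zeta_S|^2\le Ck\beta^2/n,\qquad \operatorname{Var}|\zeta_S|^2\le C(\beta^2/n)^2(k+k^2/n).$$
Since $k\le CN/L$, whp $|\zeta_S|^2\le Cs/C_0$.

By (15), the third term has conditional second moment at most $CN\exp(L-c\lambda^2\eta^2n/\beta^2)$. This is $o(s)$ for large $C_0$, because $n/\beta^2\ge C_0L$ and $n/\beta^2\to\infty$.

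Thus, for $C_0$ large in terms of $\lambda$, whp $E\le\lambda\eta\sqrt s/(4C_1)$. Substituting (1) into (17) gives
$$|Uh|^2+\frac{\lambda\eta}4|h_{S^c}|_1\le C\lambda\sqrt s\,|Uh| .$$
Hence $|Uh|\le C\lambda\sqrt s$ and $|h_{S^c}|_1\le C\lambda s$. By (1), $|h|\le C\lambda\sqrt s$, with $C$ independent of $\lambda$. Finally,
$$|T\triangle S|\le16|h|^2\le s_0$$
when $\lambda$ is small. This proves (b).

### 6.2 Impossibility

Samples can be discarded, so take $n=\lfloor(1-\varepsilon)n_*\rfloor$. Maximum likelihood is optimal under the uniform prior. It therefore suffices to show that whp some other support has larger likelihood than $S$.

Put $b_j=\Sigma^{-1/2}\phi_j$ and $\omega_j=b_j/|b_j|$. Whp, uniformly in $i\ne j$,
$$|b_j|^2=(1+o(1))/\beta,\qquad\langle\omega_i,\omega_j\rangle=o(1).$$
Condition on $S$ and such a $\Phi$. The whitened data form a standard Gaussian $m\times n$ matrix $\mathsf Z$. Put $\Xi=\mathsf Z\mathsf Z^\top/n-I$ and $\xi_j=\omega_j^\top\Xi\omega_j$.

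We claim that, for $J=S$ or $J=S^c$ and either sign, whp
$$\max_{j\in J}\pm\xi_j\ge(2-o(1))\sqrt{\log|J|/n}.\tag{18}$$
Let $t=2\sqrt{\log|J|/n}$, so $t\to0$ and $nt^2\to\infty$. Chi-square moderate deviations give $\mathbb P(\pm\xi_j>t)=|J|^{-1+o(1)}$. Applying (15) to $\pm(\omega_i\omega_i^\top+\omega_j\omega_j^\top)$ bounds the probability of two distinct such events by $|J|^{-2+o(1)}$. By the second moment method, at least one occurs with probability at least $|J|^{-o(1)}$.

On that event, the 1-Lipschitz function
$$\mathsf Z\longmapsto\max_{j\in J}\pm\big(|\mathsf Z^\top\omega_j|-\sqrt n\big)$$
is at least $(1-o(1))\sqrt{\log|J|}$. Gaussian concentration shows that a bound of the same form holds whp. This proves (18).

Consequently, whp there are $i\in S$ and $j\notin S$ with $\xi_i<0<\xi_j$ and
$$\xi_j-\xi_i\ge\frac{1-o(1)}{\beta\sqrt{1-\varepsilon}} .$$
Replacing $i$ by $j$ changes the whitened covariance to $I+D$, where $D=b_jb_j^\top-b_ib_i^\top$. The change in log-likelihood, multiplied by $2/n$, is
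$$\langle D,\Xi\rangle-\tfrac12|D|^2-\langle D^2(I+D)^{-1},\Xi\rangle+O(\beta^{-3}).$$

By (15) and a union bound over all pairs, the third term is $O(\beta^{-2}\sqrt{\log d/n})=o(\beta^{-2})$. Also $|D|^2\le(2+o(1))\beta^{-2}$. The whole expression is therefore at least
$$\beta^{-2}\Big(\frac1{\sqrt{1-\varepsilon}}-1-o(1)\Big)>0 .$$
This proves (a). ∎
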